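# A short proof of the height theorem for random $k$-trees and Apollonian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Frieze and Uehara proved that random $k$-trees and random $k$-Apollonian networks on $n$ vertices have height asymptotic to $c_k\log n$, for $k$ fixed or $k=o(\log^{1/3}n)$. We give one elementary proof for both models. It uses a weighted count of cliques whose mean is an explicit product, one moment recursion, and Markov's inequality. The proof works for all $k=o(\log n)$ and also gives the diameter.

## 1. Introduction

### The models and the theorem

Let $G_0$ be a $k$-clique with a root vertex $o$, and call this clique *active*. At each step, choose an active clique $C$ uniformly at random and add a new vertex $v$ as follows.

* **(T) Random $k$-tree, $k\ge2$.** Choose $u\in C$ uniformly and join $v$ to $C-u$. The clique $C-u+v$ becomes active, and $C$ stays active.
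* **(A) Random $k$-Apollonian network, $k\ge3$.** Join $v$ to all of $C$. The $k$ cliques $C-u+v$, $u\in C$, become active, and $C$ ceases to be active.

The new active cliques are the *children* of $C$. Let $G_n$ be the graph after $n$ steps, $H_n=\max_v\operatorname{dist}(o,v)$ its height, and $D_n$ its diameter. Put
$$
(d,\rho,b)=\begin{cases}(k-1,\;k,\;1)&\text{in (T)},\\ (k,\;k-1,\;k-1)&\text{in (A)}.\end{cases}
$$
After $j$ steps there are $bj+1$ active cliques. Define
$$
L(\theta)=\sum_{\ell=1}^{d}\log\Big(1+\frac{\theta}{\ell}\Big),\qquad
\lambda(\theta)=1+\frac{\theta}{\rho},\qquad
c=c_k=\min_{\theta>0}\frac{\lambda(\theta)}{L(\theta)}.
$$

**Theorem.** *In either model, let $k=k(n)=o(\log n)$; in particular, $k$ may be fixed. Then*
$$
\frac{H_n}{c_k\log n}\to1\quad\text{and}\quad\frac{D_n}{2c_k\log n}\to1\qquad\text{in probability.}
$$
*The constant satisfies*
$$
\frac1{c_k}=\sum_{\ell=0}^{d-1}\frac{\rho}{\ell+a\rho},\tag{1}
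$$
*where $a$ is the unique positive solution of*
$$
\frac{d!\,\Gamma(a\rho)}{\Gamma(a\rho+d)}\,\exp\Big(\sum_{\ell=0}^{d-1}\frac{(a+1)\rho-1}{\ell+a\rho}\Big)=1.\tag{2}
$$
*Moreover, $c_k\sim1/(k\log2)$ as $k\to\infty$.*

The graph $G_n$ has $t=n+k$ vertices, and $\log t\sim\log n$. Equations (1) and (2) are those of Theorems 1 and 2 of [4]. For $k=2$ they reduce to $a=c$ and $\frac1{2c}\exp(1+\frac1{2c})=1$. So the theorem contains every case of both results, as well as the diameter asymptotics stated in the introduction of [4].

### Previous results

Pittel [10] proved the case $k=2$ of (T), the preferential attachment tree, using Kingman's first-birth theorem [8]. Sénizergues [11] recovers that case, among many others, from complex-parameter martingales and Fourier inversion.

Ebrahimzadeh et al. [7] found the diameter in (A) for $k=3$ by a reduction to a theorem of Broutin and Devroye [2]. Kolossváry, Komjáthy and Vágó [9] treated (A) for every fixed $k$, using a coding of the vertices, branching processes and large deviations. For a closely related model, Darrasse, Hwang, Bodini and Soria [5] had earlier obtained the expected profile and an upper bound on the expected height.

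The most general result I know for (T) and (A) is that of Cooper, Frieze and Uehara [4], which allows $k=o(\log^{1/3}n)$. They bound the expected profile by two systems of discretised recurrences and extract coefficients with a local limit theorem. They analyse fixed and growing $k$ separately. For the lower bound they pass to a Yule process and an embedded Galton–Watson process.

### What is new

The main contribution is the proof. It stays in discrete time and never estimates the number of cliques on a given level. It uses no limit theorem, large deviation theorem or result on branching processes. One argument covers both models and both fixed and growing $k$. As a by-product, the range widens from $k=o(\log^{1/3}n)$ to $k=o(\log n)$, and this cannot be replaced by $k=O(\log n)$.

The plan is as follows. We weight the cliques so that the total weight $Z_n(\theta)$ has mean growing like $n^{\lambda(\theta)}$, while a clique at distance $r$ weighs about $e^{rL(\theta)}$. Markov's inequality at the minimiser $\gamma$ of $\lambda/L$ gives the upper bound. For the lower bound we take $\alpha<\beta$ just below $\gamma$ and show that $Z_n(\beta)$ is not much smaller than its mean. The ratio $Z_n(\beta)/Z_n(\alpha)$ is then so large that some clique must be far from the root.

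Several ideas are borrowed. The classification of cliques by level and type, and the device of restarting at an intermediate time, are in [4]. The relation between $\lambda$ and $L$ corresponds to the characteristic equation in [5]. After normalisation, $Z_n$ is an additive martingale of the kind used in [1, 8] and, for discrete trees, in [3, 11]. Moments of order $p\in(1,2]$ for such martingales are used by Biggins [1]. Reading off an extreme position from the slope of a log-partition function is familiar from polymers on trees [6]. No result of these papers is assumed below.

**Conventions.** Constants implied by $O(\cdot)$ and $\asymp$ are absolute; in particular, they do not depend on $k$. "W.h.p." means with probability tending to $1$ as $n\to\infty$.

## 2. The constant

**Lemma 1.** *The minimum defining $c$ is attained at a unique $\gamma>0$, and*
$$
c=\frac{\lambda(\gamma)}{L(\gamma)}=\frac1{\rho L'(\gamma)}.\tag{3}
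$$
*This constant is given by (1) and (2). As $k\to\infty$, we have $\gamma\sim k$ and $c\sim1/(k\log2)$. Consequently, for all $k$,*
$$
\gamma\asymp\rho\asymp k,\qquad\lambda(\gamma)\asymp1,\qquad c\asymp1/k,\qquad L(\gamma)\asymp k.\tag{4}
$$

*Proof.* For $\theta>-1$ let $g(\theta)=L(\theta)-(\rho+\theta)L'(\theta)$. Then $g'=-(\rho+\theta)L''>0$, $g(0)<0$, and $g(\theta)\to\infty$ as $\theta\to\infty$. So $g$ has a unique zero $\gamma$, and $\gamma>0$. Since $(\lambda/L)'=g/(\rho L^2)$ on $(0,\infty)$, this zero is the unique minimiser, and (3) follows. Under the substitution $\gamma+1=a\rho$, the equation $1/c=\rho L'(\gamma)$ becomes (1), and $e^{-g(\gamma)}=1$ becomes (2).

Fix $x>0$ and let $k\to\infty$. Comparing monotone sums with integrals gives
$$
\frac{L(xk)}{k}\to\int_0^1\log\Big(1+\frac xy\Big)dy=(1+x)\log(1+x)-x\log x,
\qquad L'(xk)\to\log\frac{1+x}{x}.
$$
Hence $g(xk)/k\to\log x$, which changes sign at $x=1$. As $g$ and $L'$ are monotone, $\gamma/k\to1$ and $L'(\gamma)\to\log2$. Now (3) gives $c\sim1/(k\log 2)$ and (4). ∎

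## 3. Weights

### Levels and types

The neighbours of a new vertex form a clique, so adding it changes no existing distance. The *level* $h(C)$ of a clique $C$ is the least distance from $o$ to a vertex of $C$. Call the vertices attaining this distance *low*; the others are at distance $h(C)+1$. The *type* $\ell(C)$ is the number of low vertices. The initial clique has level $0$ and type $1$.

If $C$ has level and type $(h,\ell)$, then a child $C-u+v$ has level and type
$$
\begin{cases}
(h,\ell)&\text{if $u$ is not low},\\
(h,\ell-1)&\text{if $u$ is low and }\ell\ge2,\\
(h+1,d)&\text{if $u$ is low and }\ell=1.
\end{cases}\tag{5}
$$
Indeed, in the first two cases $C-u$ contains a low vertex, so $v$ is at distance $h+1$. In the third case the $k-1$ vertices of $C-u$ are at distance $h+1$, while $v$ is at distance $h+2$ in (T) and $h+1$ in (A).

Thus successive deletions of low vertices move the type around the cycle $d,d-1,\dots,1,d,\dots$, and the level rises once per turn.

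### Definition of the weights

Fix a time $m$ with $1\le m\le n$ and condition on the first $m$ steps. Choose a set $S$ of $s\ge1$ cliques active at time $m$, called *founders*. All probabilities and expectations involving weights are conditional on these choices.

From now on, descent refers only to steps after time $m$, and a clique counts as its own descendant. If $C$ descends from the founder $A$, its *rise* is $h(C)-h(A)$. Let $R$ be the largest rise among the descendants of founders that are active at time $n$.

For $\theta\ge0$, give each founder weight $w_\theta=1$, and every other clique active at time $m$ weight $0$. Later cliques inherit their weights by the rule
$$
w_\theta(C-u+v)=\begin{cases}\big(1+\theta/\ell(C)\big)\,w_\theta(C)&\text{if $u$ is low in $C$},\\ w_\theta(C)&\text{otherwise.}\end{cases}
$$
For $j\ge m$, let $Z_j(\theta)$ be the total weight of the cliques active at time $j$, and let $\mu_j(\theta)=\mathbb EZ_j(\theta)$. Note that $Z_m(\theta)=s$.

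**Lemma 2.** *If $C$ descends from a founder and has rise $r$, then for $0\le\alpha\le\beta$,*
$$
e^{(r-1)(L(\beta)-L(\alpha))}\le\frac{w_\beta(C)}{w_\alpha(C)}\le e^{(r+1)(L(\beta)-L(\alpha))}.
$$
*In particular, taking $\alpha=0$, we have $e^{(r-1)L(\beta)}\le w_\beta(C)\le e^{(r+1)L(\beta)}$.*

*Proof.* Along the line of descent to $C$, record the type of the parent each time a low vertex is deleted. By (5), the record is a block of consecutive terms of the periodic sequence $d,\dots,1,d,\dots,1,\dots$, and it contains $1$ exactly $r$ times. So it contains each $\ell\in\{1,\dots,d\}$ between $r-1$ and $r+1$ times. Each occurrence of $\ell$ multiplies $w_\beta/w_\alpha$ by $(1+\beta/\ell)/(1+\alpha/\ell)\ge1$. ∎

### The mean

Let $\mathcal F_j$ be the history up to time $j$, and write $\Delta_j(\theta)=Z_{j+1}(\theta)-Z_j(\theta)$. Suppose step $j+1$ chooses a clique $C$ of type $\ell$. Its $k$ possible children have total weight
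$$
\big(k-\ell+\ell(1+\theta/\ell)\big)\,w_\theta(C)=(k+\theta)\,w_\theta(C).
$$
The type cancels, and this is the reason for the choice of weights.

In (T) we add one of these children, chosen uniformly. In (A) we add all of them and remove $C$. In both cases
$$
0\le\Delta_j(\theta)\le(k+\theta)\,w_\theta(C),\tag{6}
$$
and the mean of $\Delta_j(\theta)$ given $\mathcal F_j$ and $C$ is $b\lambda(\theta)w_\theta(C)$. Averaging over the $bj+1$ choices of $C$ gives
$$
\mathbb E[\Delta_j(\theta)\mid\mathcal F_j]=\lambda(\theta)q_jZ_j(\theta),\qquad q_j=\frac b{bj+1}=\frac1j+O(j^{-2}).\tag{7}
$$
By (4), $\lambda(\theta)=O(1)$ for $0\le\theta\le\gamma$. In this range, therefore,
$$
\mu_n(\theta)=s\prod_{j=m}^{n-1}\big(1+\lambda(\theta)q_j\big)\asymp s\,(n/m)^{\lambda(\theta)}.\tag{8}
$$

### The lower tail

The next lemma shows that, with enough founders, the total weight is unlikely to fall far below its mean.

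**Lemma 3.** *Let $\gamma/2\le\beta<\gamma$ and $p=\lambda(\gamma)/\lambda(\beta)$, so that $1<p<2$. Then*
$$
\mathbb P\big(Z_n(\beta)\le\tfrac12\mu_n(\beta)\big)\le\frac{8K\log n}{(p-1)\,s^{p-1}},\qquad\text{where } K=(k+\gamma)^2e^{2L(\gamma)}=e^{O(k)}.
$$

*Proof.* The estimate for $K$ follows from (4). Since $\gamma$ minimises $\lambda/L$, we have $pL(\beta)\le L(\gamma)$. By Lemma 2, a descendant $C$ of a founder, with rise $r$, satisfies
$$
w_\beta(C)^p\le e^{(r+1)L(\gamma)}\le e^{2L(\gamma)}w_\gamma(C).
$$
All other cliques have weight zero. So (6), averaged over the $bj+1\ge j+1$ choices of $C$, gives
$$
\mathbb E[\Delta_j(\beta)^p]\le\frac{K\mu_j(\gamma)}{j+1}.
$$

For $x,y\ge0$ we have
$$
(x+y)^p\le x^p+px^{p-1}y+y^p,
$$
as one sees by integrating $(x+z)^{p-1}\le x^{p-1}+z^{p-1}$ over $0\le z\le y$. Apply this with $x=Z_j(\beta)$ and $y=\Delta_j(\beta)$. Using (7) and $p\lambda(\beta)=\lambda(\gamma)$, we get
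$$
\mathbb E[Z_{j+1}(\beta)^p]\le\big(1+\lambda(\gamma)q_j\big)\,\mathbb E[Z_j(\beta)^p]+\frac{K\mu_j(\gamma)}{j+1}.
$$
Divide by $\mu_{j+1}(\gamma)=(1+\lambda(\gamma)q_j)\mu_j(\gamma)$ and sum over $m\le j<n$. The sum telescopes, and
$$
\frac{\mathbb E[Z_n(\beta)^p]}{\mu_n(\gamma)}\le s^{p-1}+K\log n.
$$
Bernoulli's inequality gives $1+\lambda(\gamma)q_j\le(1+\lambda(\beta)q_j)^p$. By the product in (8), it follows that $\mu_n(\gamma)\le s^{1-p}\mu_n(\beta)^p$. Hence $Y=Z_n(\beta)/\mu_n(\beta)$ satisfies
$$
\mathbb EY=1,\qquad\mathbb E[Y^p]\le1+Ks^{1-p}\log n.
$$

Finally, let $\psi(y)=y^p-1-p(y-1)$, which is nonnegative for $y\ge0$. Since $\psi(1)=\psi'(1)=0$ and $\psi''\ge p-1$ on $(0,1]$, we have $\psi\ge(p-1)/8$ on $[0,\frac12]$. Also $\mathbb E\psi(Y)\le Ks^{1-p}\log n$. Markov's inequality for $\psi(Y)$ completes the proof. ∎

## 4. Proof of the theorem

The statements about $c_k$ were proved in Lemma 1. Fix $0<\varepsilon<1/4$. By (4), the hypothesis $k=o(\log n)$ gives
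$$
c\log n\to\infty\qquad\text{and}\qquad K=n^{o(1)}.
$$

### Upper bound

Take $m=1$ and let all $s=b+1=O(k)$ active cliques be founders. Their levels are at most $1$. Every vertex of $G_n$ lies in an active clique, so $H_n\le R+2$. By Lemma 2,
$$
Z_n(\gamma)\ge e^{(R-1)L(\gamma)}\ge e^{(H_n-3)L(\gamma)}.
$$
Since $cL(\gamma)=\lambda(\gamma)\ge1$, Markov's inequality and (8) give
$$
\mathbb P\big(H_n\ge(1+\varepsilon)c\log n+3\big)\le\frac{\mu_n(\gamma)}{n^{(1+\varepsilon)\lambda(\gamma)}}=O(kn^{-\varepsilon})=o(1).\tag{9}
$$

### Lower bound

Take $m=\lceil n^\varepsilon\rceil$ and any set $S$ of $s\ge m/2$ founders. Put
$$
\alpha=(1-2\varepsilon)\gamma,\qquad\beta=(1-\varepsilon)\gamma,\qquad\delta=\varepsilon\gamma/\rho.
$$
Then $\lambda(\gamma)-\lambda(\beta)=\lambda(\beta)-\lambda(\alpha)=\delta$, and $\delta\asymp\varepsilon$ by (4).

In Lemma 3 we now have $p-1=\delta/\lambda(\beta)\asymp\varepsilon$, so $s^{p-1}$ grows at least as a fixed positive power of $n$. Since $K=n^{o(1)}$, w.h.p. $Z_n(\beta)\ge\frac12\mu_n(\beta)$. By Markov's inequality, w.h.p. $Z_n(\alpha)\le\mu_n(\alpha)\log n$. On these two events, (8) gives
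$$
\log\frac{Z_n(\beta)}{Z_n(\alpha)}\ge\delta\log\frac nm-\log\log n-O(1)=\delta\,(1-\varepsilon-o(1))\log n.\tag{10}
$$

On the other hand, applying Lemma 2 to each active clique of positive weight gives
$$
\log\frac{Z_n(\beta)}{Z_n(\alpha)}\le(R+1)\big(L(\beta)-L(\alpha)\big).\tag{11}
$$
By the concavity of $L$, the inequality $\ell+\alpha\ge(1-2\varepsilon)(\ell+\gamma)$, and (3),
$$
L(\beta)-L(\alpha)\le\varepsilon\gamma L'(\alpha)\le\frac{\varepsilon\gamma L'(\gamma)}{1-2\varepsilon}=\frac{\delta}{(1-2\varepsilon)c}.
$$
Comparing (10) and (11), we obtain $R+1\ge(1-2\varepsilon)(1-\varepsilon-o(1))\,c\log n$. Since $c\log n\to\infty$,
$$
R\ge(1-3\varepsilon)\,c\log n\qquad\text{w.h.p.}\tag{12}
$$
All these estimates are uniform in the first $m$ steps and in $S$, so (12) also holds unconditionally. As $H_n\ge R$ and $\varepsilon$ is arbitrary, (9) and (12) prove the statement about the height.

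### Diameter

The upper bound follows from $D_n\le2H_n$. For the lower bound, keep $m=\lceil n^\varepsilon\rceil$. At least $m+1$ cliques are active at time $m$, so we may apply (12) to two disjoint sets of founders. W.h.p. we obtain distinct cliques $A_1,A_2$, active at time $m$, with descendants $C_1,C_2$ of rise at least $r=(1-3\varepsilon)c\log n$.

Pick $v_i\in C_i$. Then $\operatorname{dist}(o,v_i)\ge h(A_i)+r$, while every vertex of $A_i$ is within distance $h(A_i)+1$ of $o$. So $\operatorname{dist}(v_i,A_i)\ge r-1$, which is positive for large $n$.

For each clique $A$ active at time $m$, let $V_A$ be the set of vertices added at later steps that choose a descendant of $A$. These sets are disjoint. By induction, every descendant of $A$ lies in $A\cup V_A$. Hence every edge created after time $m$ lies within one of the sets $A\cup V_A$, and every edge leaving $V_A$ ends in $A$.

In particular, $v_i\in V_{A_i}$. Any path from $v_1$ to $v_2$ must therefore meet $G_m$, for the first time in $A_1$ and for the last time in $A_2$. So $D_n\ge2(r-1)$ w.h.p., which completes the proof. ∎

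## 5. Two remarks

**The range of $k$.** If $k\sim\kappa\log n$ with $\kappa>0$, then $c_k\log n\to1/(\kappa\log2)$. Since $H_n$ is an integer, the height statement fails whenever this limit is not an integer. This happens for arbitrarily small $\kappa$, so the hypothesis $k=o(\log n)$ cannot be replaced by $k\le\eta\log n$ for any fixed $\eta>0$.

**Random increasing $k$-trees.** The model of [5] follows rule (A), with $k\ge2$, except that $C$ stays active. Take $(d,\rho,b)=(k,k,k)$. Then (5) is unchanged, and $\Delta_j(\theta)=(k+\theta)w_\theta(C)=b\lambda(\theta)w_\theta(C)$, so (6) and (7) hold. The proof applies verbatim, and the theorem holds for this model too. The resulting $c_k$ is the constant $\alpha_+$ in the upper bound of [5]: substitute $v=(k+1+\gamma)/k$ in the equations defining it there. That upper bound is therefore sharp to first order.

## References

1. J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992), 137–151.
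2. N. Broutin and L. Devroye, Large deviations for the weighted height of an extended class of trees, *Algorithmica* 46 (2006), 271–297.
3. B. Chauvin, M. Drmota and J. Jabbour-Hattab, The profile of binary search trees, *Ann. Appl. Probab.* 11 (2001), 1042–1062.
4. C. Cooper, A. Frieze and R. Uehara, The height of random $k$-trees and related branching processes, arXiv:1309.4342.
5. A. Darrasse, H.-K. Hwang, O. Bodini and M. Soria, The connectivity-profile of random increasing $k$-trees, arXiv:0910.3639.
6. B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, *J. Statist. Phys.* 51 (1988), 817–840.
7. E. Ebrahimzadeh, L. Farczadi, P. Gao, A. Mehrabian, C. M. Sato, N. Wormald and J. Zung, On the longest paths and the diameter in random Apollonian networks, arXiv:1303.5213.
8. J. F. C. Kingman, The first birth problem for an age-dependent branching process, *Ann. Probab.* 3 (1975), 790–801.
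9. I. Kolossváry, J. Komjáthy and L. Vágó, Degrees and distances in random and evolving Apollonian networks, arXiv:1310.3864.
10. B. Pittel, Note on the heights of random recursive trees and random $m$-ary search trees, *Random Structures Algorithms* 5 (1994), 337–347.
11. D. Sénizergues, Geometry of weighted recursive and affine preferential attachment trees, arXiv:1904.07115.
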